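\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\title[Hyperplane sections that do not vary maximally]{{\bf Hypersurfaces whose hyperplane sections do not vary maximally}\\
{\tiny A classification in arbitrary characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

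\begin{document}

\begin{abstract}
We prove that, in every characteristic $p$, the hyperplane sections of a smooth hypersurface of degree at least five vary maximally in moduli, unless it is a Fermat hypersurface of degree $p^i+1$. For quartics in odd characteristic the list of exceptions has exactly one more entry, a one-parameter family in characteristic $3$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X\subset\bP^n$ be a smooth hypersurface of degree $d\ge3$ over an algebraically closed field $k$ of characteristic $p\ge0$. Intersecting $X$ with a variable hyperplane defines a rational map
$$\phi:\check\bP^n\dashrightarrow M_{d,n-1}$$
to the moduli space of degree $d$ hypersurfaces in $\bP^{n-1}$. The hyperplane sections of $X$ \emph{vary maximally} if $\phi$ is generically finite or dominant. Cadman and Laza \cite{CL} showed that $\phi$ has degree $420$ for a general complex plane quintic. Any count of this kind presupposes an answer to a more basic question: for which $X$ is the variation maximal?

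\smallskip

One source of failure is well known. Let $q$ be a power of $p$, and call a smooth hypersurface \emph{Hermitian} if its equation has the form $\sum a_{ij}x_i^qx_j$. By Lang's theorem, it is projectively equivalent to the Fermat hypersurface of degree $q+1$ (see \cite{Be90,Cheng}). The same holds for its smooth hyperplane sections, so $\phi$ is constant. Beauville \cite{Be90} proved that this is the only way for $\phi$ to be constant when the target is not a point. We classify the failures of maximal variation, and find that they are not all Hermitian.

\begin{mainthm}
Let $X\subset\bP^n$, $n\ge2$, be a smooth hypersurface of degree $d\ge3$ in characteristic $p\ge0$. Assume one of the following:
\begin{enumerate}
\item[(A)] $d\ge5$, or $d=4$ and $p\neq2$;
\item[(B)] $n\ge9$ and $(d,p)\neq(3,2)$.
\end{enumerate}
Then the hyperplane sections of $X$ vary maximally, with exactly two exceptions:
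\begin{enumerate}
\item $X$ is Hermitian. In this case $\phi$ is constant.
\item $p=3$, $n\ge3$, and $X$ is projectively equivalent to a quartic
$$x_1^3z_1+x_1z_1^3+x_2^3z_2+x_2z_2^3+\lambda x_1^2x_2^2+u_1^4+\dots+u_{n-3}^4=0,\qquad\lambda\neq0.$$
In this case the image of $\phi$ has dimension $n-1$.
\end{enumerate}
\end{mainthm}

Most earlier work concerns characteristic zero. Plane curves were treated by Aluffi--Faber \cite{AF}, general hypersurfaces by van Opstall--Veliche \cite{OV}, and hypersurfaces of large degree by Patel--Riedl--Tseng \cite{PRT} and Bricalli--Pirola \cite{BP}. Beauville \cite{Be25} translated the problem into a weak Lefschetz property of the Jacobian ring (see also Faro--Gounelas \cite{FG}). Using this criterion, Boij--Migliore--Mir\'o-Roig--Nagel \cite{BMMN} recently proved maximal variation in characteristic zero for $n\ge3$ and $d\ge4$. Our proof recovers their theorem, and in characteristic zero it adds the cubics with $n\ge9$. Sections of higher codimension, studied by Harris--Mazur--Pandharipande \cite{HMP} and Starr \cite{Starr}, are not considered here.

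\smallskip

We treat plane curves in Section~\ref{sec:curves}. As in \cite{AF}, the idea is to compare bitangents with flexes. We replace the Pl\"ucker formulas by an estimate on valuations, which is insensitive to wild ramification.

In higher dimensions we work with the tangent space to the variety of all sections, which can be larger than the image of the differential. In Section~\ref{sec:higher} a duality argument shows that isomorphisms between nearby sections extend to first order. This step plays the role that the Huneke--Ulrich socle lemma has in \cite{BMMN}. A comparison of arcs then shows that a further extension can be obstructed only if $d$ is $q$, $q+1$ or $q+2$, with $q$ a power of $p$. These degrees are examined in Section~\ref{sec:frob}. Only quartics in characteristic $3$ survive, and we classify them in Section~\ref{sec:quartics}.

\smallskip

The theorem does not cover cubics with $n\le8$, or quartics in characteristic $2$ with $3\le n\le8$. It also omits cubics in characteristic $2$, and there the statement really changes. Proposition~\ref{examples} gives non-Hermitian exceptions for every $n\ge5$, and we have not found the complete list.

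\subsection*{Conventions}
The letter $q$ always denotes a power $p^i$ with $i\ge1$. We write $X=(F=0)\subset\bP(V)$. For a form $G$ on a space $W$, the ideal $I(G)\subset S=\Sym\,W^*$ is generated by $G$ and its partial derivatives. For $B\in\End(W)$, we write $BG$ for the derivative of $G$ along the linear vector field $B$. For $L\subset W^*$ we put $L^{[q]}=\{l^q:l\in L\}$, and $\fm^{[q]}$ is the ideal generated by $W^{*[q]}$.

Let $G$ be a smooth form of degree $d\ge3$ in $m\ge2$ variables, with $(m,d,p)\ne(3,3,3)$. Then
\begin{equation}\label{novf}
BG\in kG\ \Longrightarrow\ B\text{ is a scalar}.
\end{equation}
For $m\ge3$ this is \cite[Thm 1.6]{Benoist}. For $m=2$ it holds because a nonzero vector field on $\bP^1$ has at most two zeros. It follows that $G$ has finitely many linear automorphisms, that its partials are linearly independent, and that $\dim I(G)_d=m^2$.

\section{First Case: Plane Curves}\label{sec:curves}

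Here $X$ is a smooth non-Hermitian plane curve of degree $d\ge4$, in any characteristic. If the variation were not maximal, all general tangent lines would cut out the same configuration. We contradict this by comparing the degrees of two covariants with their orders of vanishing.

\subsection{The general tangent line}
Let $\epsilon$ be the order of contact of a general tangent line. By Pardini \cite{Pardini} and Homma \cite{Homma}, if $\epsilon>2$ then $\epsilon$ is a power of $p$ dividing $d-1$, and $\epsilon=d-1$ only for the Hermitian curve. By Kaji \cite{Kaji}, the Gauss map of a smooth curve of genus at least $2$ is generically injective. So a general tangent line meets $X$ in one point of multiplicity $\epsilon$ and in $r=d-\epsilon$ simple points.

If $d=4$, this configuration is semistable and lies on the discriminant. Hence $\phi$ is not constant, and so it is dominant. From now on let $d\ge5$. Then $r>\epsilon$ and the configuration is stable. Suppose that the image of $\phi$ has dimension at most one. Its closure meets the discriminant in a finite set, so $\phi$ contracts the dual curve. Thus \emph{all general tangent sections are projectively equivalent}.

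\subsection{Two covariants}
The tangent lines form a rank two bundle
$$\sW=\ker\bigl(V\otimes\sO_X\to\sO_X(d-1)\bigr).$$
The linear forms vanishing at the point of tangency form a subbundle $\sO_X(d-2)$ of $\sW^*$. Dividing $F|_\sW$ by the $\epsilon$-th power of such a form, we get a section of $\Sym^r\sW^*\otimes\sO_X(\epsilon(d-2))$. Let $a$ be its value at the point of tangency, and $D$ its discriminant. These are nonzero sections of
$$\sO_X\bigl(r+\epsilon(d-2)\bigr)\quad\text{and}\quad\sO_X\bigl((r-1)(r(d-1)+2\epsilon(d-2))\bigr).$$
Since $\deg D>(r-1)\deg a$, there is a point of $X$ at which
\begin{equation}\label{order}
\mathrm{ord}\,D>(r-1)\,\mathrm{ord}\,a.
\end{equation}

\subsection{The local computation}
Extend the valuation at this point to an algebraic closure $K$ of $k(X)$, with absolute value $|\cdot|$ and valuation ring $R$.

\begin{lemma}\label{cluster}
Suppose that $\xi_0,\dots,\xi_r\in R$ are projectively equivalent over $K$ to distinct points of $\bP^1(k)$. Then there are an index $i_0$ and numbers $\rho\le\rho'$ such that, for $i\ne j$, the distance $|\xi_i-\xi_j|$ is $\rho'$ if $i_0\in\{i,j\}$ and $\rho$ otherwise.
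\end{lemma}
\begin{proof}
Write $\xi_i=[\gamma c_i]$, where $c_i\in k^2$ and $\gamma$ is a matrix over $R$ with nonzero reduction. Then $|\xi_i-\xi_j|=|\det\gamma|/(\|\gamma c_i\|\,\|\gamma c_j\|)$. At most one $c_i$ lies in the kernel of the reduction, and $\|\gamma c_i\|=1$ for the others.
\end{proof}

\begin{prop}\label{planecurves}
The line sections of a smooth non-Hermitian plane curve of degree $d\ge4$ vary maximally.
\end{prop}
\begin{proof}
It remains to contradict \eqref{order}. Choose affine coordinates $(\xi,\eta)$ over $R$ such that the tangent line at the generic point of $X$ is $(\eta=0)$, and such that its intersections with $X$ are integral. Up to a unit,
$$F=P(\xi)+\eta\,Q(\xi,\eta),\qquad P=(\xi-\xi_0)^\epsilon\prod_{i=1}^r(\xi-\xi_i).$$
We have $|a|=\prod_i|\xi_0-\xi_i|$ and $|D|=\prod_{i\neq j}|\xi_i-\xi_j|$, with $i,j\ge1$. Apply Lemma~\ref{cluster}. If $i_0\neq0$ or $\rho=\rho'$, then $|D|/|a|^{r-1}=(\rho'/\rho)^{r-1}\ge1$, contrary to \eqref{order}. Hence $i_0=0$ and $\rho<\rho'\le1$.

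Translate so that $\xi_1=0$. The reduction of $P$ has a multiple root at $0$, and the reduction of the curve is smooth. Therefore $Q(0,0)$ is a unit. The tangent line at $(0,0)$ is $(\eta=-\beta\xi)$, where $\beta=P'(0)/Q(0,0)$ and $|\beta|=(\rho')^\epsilon\rho^{r-1}$. On this line $F$ restricts to
$$P_1(\xi)=P(\xi)-\beta\xi\,Q(\xi,-\beta\xi).$$
Since $|\beta\xi_0^{1-d}|=(\rho/\rho')^{r-1}<1$, the polynomial $\xi_0^{-d}P_1(\xi_0\tau)$ is integral and reduces to $(\tau-1)^\epsilon\tau^r$.

The point $(0,0)$ of $X(K)$ is not a $k$-point. Otherwise every tangent line would contain it, and a partial derivative of $F$ would vanish. So it is a generic point of $X$, and $P_1$ again has the fixed configuration, with its $\epsilon$-fold root at $0$. Thus $P_1$ has $\epsilon\ge2$ distinct roots near $\tau=1$, and $1+r-\epsilon\ge2$ distinct roots near $\tau=0$. Take two of each kind. No three of these four points are equidistant, which contradicts Lemma~\ref{cluster}.
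\end{proof}

\section{Second Case: Higher Dimensions}\label{sec:higher}

From now on $n\ge3$. By ``case (B)'' we mean that (B) holds and (A) does not. The target of $\phi$ has dimension at least $n$, so maximal variation means generic finiteness. We show that a failure forces a congruence modulo the $q$-th power of a general linear form.

\subsection{Duality for the Jacobian ideal}
Let $G$ be a smooth form of degree $d\ge3$ in $m\ge3$ variables, with $m\ge5$ if $d=p=3$. Put $I=I(G)$. If $p$ divides $d$, the ideal $I$ is not a complete intersection. The following part of Gorenstein duality is still valid.

\begin{lemma}\label{duality}
For every homogeneous ideal $\fa$ and every $j\le d-1$,
$$\dim\,(I:\fa)_j/I_j\ \le\ \dim\,\bigl(S/(I+\fa)\bigr)_{m(d-2)-j}.$$
\end{lemma}
\begin{proof}
If $p\nmid d$, then $S/I$ is Gorenstein of socle degree $m(d-2)$, and equality holds. Let $p\mid d$. Choose coordinates such that $G'=G|_{x_m=0}$ is smooth. Then $I'=(G,\partial_1G,\dots,\partial_{m-1}G)$ is an Artinian complete intersection of socle degree $m(d-2)+1$. Euler's identity gives $x_mI\subset I'$.

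Conversely, suppose that $\deg h\le d-1$ and $x_mh=cG+\sum_{i<m}l_i\partial_iG$. Set $x_m=0$ and apply \eqref{novf} to $G'$. If $\deg h<d-1$, we get $h=0$. If $\deg h=d-1$, we get $l_i=\mu x_i+\mu_ix_m$ for constants $\mu,\mu_i$, and $c=0$. Then $h=-\mu\,\partial_mG+\sum\mu_i\partial_iG$ lies in $I$.

So multiplication by $x_m$ embeds $(I:\fa)_j/I_j$ in the annihilator of $I+\fa$ in $(S/I')_{j+1}$. Duality in $S/I'$ completes the proof.
\end{proof}

\begin{corollary}\label{bound}
Let $h\notin I$ have degree $j\le d-1$, and let $\fa h\subset I$. Suppose that $S/\fa$ is Cohen--Macaulay of codimension $t$, and that its Artinian reduction vanishes in degrees above $\tau$. Then
$$t(d-2)\le j+\tau+\delta,$$
where $\delta=1$ if $p\mid d$ and $t<m$, and $\delta=0$ otherwise.
\end{corollary}
\begin{proof}
The partials of $G$ have finitely many common zeros in $\bP^{m-1}$, and none if $p\nmid d$. So $I$ contains a regular sequence on $S/\fa$ of length $m-t$, made of $m-t-\delta$ forms of degree $d-1$ and $\delta$ forms of degree $d$. Hence $S/(I+\fa)$ vanishes above degree $\tau+(m-t)(d-2)+\delta$. By Lemma~\ref{duality}, it does not vanish in degree $m(d-2)-j$.
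\end{proof}

In particular, suppose that $s$ independent linear forms annihilate a nonzero element of $(S/I)_{d-1}$. Then $s(d-2)\le d-1+\delta$, so
\begin{equation}\label{ann}
s\le1\text{ in case (A)},\qquad s\le2\text{ if }d=4,\qquad s\le3\text{ always}.
\end{equation}

\subsection{The variety of sections}
Let $W=(y=0)\subset V$ be a general hyperplane. Choose $v$ with $y(v)=1$, and expand
$$F=G+y\,g+\cdots,\qquad G,g\in S=\Sym\,W^*.$$
For the rest of this section $I=I(G)$.

\begin{lemma}\label{polar}
If $X$ is not Hermitian, no nonzero polar $\partial_uF$ vanishes on $W$. Equivalently, $g\notin I$.
\end{lemma}
\begin{proof}
Suppose that one does. A polar contains finitely many hyperplanes, so by a dimension count every polar contains one. The polars have finitely many base points, and the map they define is finite on $X$. Its image has dimension at least $2$. By Bertini's theorem \cite[Thm 6.3]{Jou}, the general polar is irreducible as a set. Hence every polar is the $(d-1)$-th power of a linear form. The polars form a vector space, so $d-1$ is a power of $p$. By Euler's identity, $F$ is Hermitian.
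\end{proof}

\emph{Until the end of \S\ref{sec:radical}, we assume that $X$ is not Hermitian and that $\phi$ is not generically finite.} Consider
$$\Phi:\Hom(W,V)\to S_d,\qquad A\mapsto F\circ A.$$
Since $G$ has finite stabilizer, the fibres of $\Phi$ have positive dimension. Let $Z$ be the closure of the image, and $T=T_GZ$. As $G$ is a general point of $Z$, we have $\dim T\le n^2+n-1$. Also $T$ contains $G$ and the image of $d\Phi$. Therefore
\begin{equation}\label{tangent}
I_d+gW^*\subset T,\qquad\dim T/I_d\le n-1.
\end{equation}
In particular, there is a linear form $m_0\neq0$ with $m_0g\in I$.

\begin{lemma}\label{arcs}
Let $\gamma\in\GL(V)$ satisfy $F\circ\gamma=F+y^j\Delta$ with $j\ge1$. Then $l^j\Delta|_W\in T$ for every $l\in W^*$.
\end{lemma}
\begin{proof}
Substituting $y=\varepsilon l$ in $F$ and in $F\circ\gamma$ gives two arcs in $Z$ through $G$. Their difference is $\varepsilon^jl^j\Delta|_W$ modulo $\varepsilon^{j+1}$. Evaluate an equation of $Z$ on both arcs and subtract. The coefficient of $\varepsilon^j$ shows that its differential at $G$ kills $l^j\Delta|_W$.
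\end{proof}

\begin{prop}\label{socle}
If $f\in S_{d-1}$ and $fW^*\subset T$, then $f\in I_{d-1}\oplus kg$.
\end{prop}
\begin{proof}
Otherwise $f$ and $g$ span a plane $P\subset(S/I)_{d-1}$ with $\dim PW^*\le n-1$. The kernel of $P\otimes W^*\to PW^*$ has dimension at least $n+1$. A basis of it gives a matrix of linear forms with two rows, whose $2\times2$ minors annihilate $P$. Let $\Sigma\subset W$ be their zero locus.

If $w\in\Sigma$, there is a nonzero $\theta\in P^*$ such that $\theta\otimes w$ descends to a functional on $PW^*/(\ker\theta)W^*$. This quotient has dimension at most $s-1$, where $s$ is the bound in \eqref{ann}. Thus $\Sigma=0$ in case (A). In case (B), letting $[\theta]$ vary in $\bP^1$ gives $\dim\Sigma\le3$.

Put $t=\mathrm{codim}\,\Sigma$, and take $t+1$ general combinations of the columns. The full matrix has rank two outside $\Sigma$, so by a dimension count the minors of these combinations still vanish in codimension $t$. By Eagon--Northcott \cite{EN}, they generate a Cohen--Macaulay ideal with $\tau=1$. Corollary~\ref{bound} gives $t(d-2)\le d+\delta$. This is false in case (A), where $t=n\ge3$ and $\delta=0$. It is also false in case (B), where $t\ge6$.
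\end{proof}

\subsection{The congruence}

\begin{prop}\label{congruence}
We have $p>0$. For general $y$ there are a power $q\ge3$ of $p$ and an irreducible curve $C\subset\GL(V)$ through the identity, not contracted in $\PGL(V)$, such that
$$F\circ\gamma\equiv F\pmod{y^q}\qquad\text{for all }\gamma\in C.$$
Moreover $d=q$, or $d=q+1$, or $n=3$ and $d=q+2$.
\end{prop}
\begin{proof}
{\bf Step 1} (The curve). Take an irreducible curve in $\Phi^{-1}(G)$ through the inclusion of $W$. Extend each of its points to an endomorphism $\gamma_0$ of $V$ fixing $v$, and write $F\circ\gamma_0=G+yg'+\cdots$. Near the identity, Lemma~\ref{arcs} and Proposition~\ref{socle} give $g'=cg+\partial_wG$, with $c\ne0$ and $w\in W$ regular functions on the curve. Precompose $\gamma_0$ with the map that fixes $W$ and sends $v$ to $c^{-1}(v-w)$. We obtain a curve $C$ on which $F\circ\gamma\equiv F$ modulo $y^2$. It is not contracted in $\PGL(V)$, because only finitely many scalars fix $G$.

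{\bf Step 2} (The power of $p$). Let $j\ge2$ be the least order in $y$ of $F\circ\gamma-F$ for $\gamma\in C$. It is finite, since $F$ has finite stabilizer. Choose $\gamma$ attaining it, and write $F\circ\gamma-F=y^j\Delta$. By Lemma~\ref{arcs}, $T$ contains $l^j\Delta|_W$ for all $l$. Fix a nonzero $l_0\in W^*$.

Suppose that $p=0$ or $p>j$. Then the $l^j$ span $S_j$. Put $\Delta_0=l_0^{j-2}\Delta|_W$. By Proposition~\ref{socle}, $\Delta_0W^*\subset I_{d-1}\oplus kg$. Since $n\ge3$, there are independent $l_1,l_2$ with $\Delta_0l_i=\partial_{w_i}G$. The vector field $l_2\partial_{w_1}-l_1\partial_{w_2}$ has rank two and kills $G$, contrary to \eqref{novf}.

So we can let $q$ be the largest power of $p$ with $q\le j$. By Lucas's theorem $\binom jq\neq0$ in $k$. Put $\Delta_1=l_0^{j-q}\Delta|_W$, a nonzero form of degree $a=d-q$. Expanding $(l_0+\varepsilon l)^j$, we find
$$\Delta_1\,l^q\in T\qquad\text{for all }l\in W^*.$$

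{\bf Step 3} (Case (A)). By \eqref{ann} and \eqref{tangent}, $T=I_d+gW^*$. Hence $m_0\Delta_1\fm^{[q]}\subset I$. If $m_0\Delta_1\notin I$, apply Corollary~\ref{bound} with $t=n$ and $\tau=n(q-1)$. This gives
$$(n-1)(a-1)\le2.$$
For $q\ge3$ we have $m_0\Delta_1\notin I$ for degree reasons, and the assertion follows.

Let $q=2$. Then $d\ge5$ and $a\ge3$, so $m_0\Delta_1\in I$. Choose $l_1,l_2$ independent modulo $m_0$, and write $\Delta_1l_i^2\equiv g\psi_i$ modulo $I$, with $\psi_i$ linear. The cubic $l_1^2\psi_2-l_2^2\psi_1$ annihilates $\Delta_1$. If it is divisible by $m_0$, then so is $\psi_1$, and $l_1^2$ annihilates $\Delta_1$. Either way $\Delta_1$ is annihilated by a complete intersection with $t=2$ and $\tau\le2$. Corollary~\ref{bound} gives $d\le4+\delta$. This is impossible for $p=2$ and $d\ge5$.

{\bf Step 4} (Case (B)). We need only exclude $d=4$, $q=2$. By \eqref{ann}, the space $I_d+gW^*$ has codimension at most one in $T$. So on a subspace of $W^{*[2]}$ of dimension $8$ there is a linear map $\psi$ to $W^*$ with $\Delta_1z\equiv g\,\psi(z)$ modulo $I$.

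If $\psi$ has rank at most $4$, then four independent squares annihilate $\Delta_1$. Corollary~\ref{bound} gives $8\le2+4+1$, which is false.

Otherwise choose independent $z_1,\dots,z_6$ such that the $\psi(z_i)$ span at least five dimensions. The minors $z_i\psi(z_j)-z_j\psi(z_i)$ annihilate $\Delta_1$. Their zero locus is the union, over $c\in\bP^1$, of the sets on which $\psi(z_i)=cz_i$ for all $i$. These sets have codimension at least $6$ for $c\neq0$, because the $z_i$ form a regular sequence. For $c=0$ the codimension is at least $5$. The Eagon--Northcott complex therefore resolves the ideal of minors. It has length $5$ and largest shift $11$, so $t=5$ and $\tau=6$. We get $10\le2+6+1$, which is false again.
\end{proof}

\section{The Degrees $q$, $q+1$ and $q+2$}\label{sec:frob}

We now work on $V$, with $S=\Sym\,V^*$ and $I=I(F)$. Fix a value of $q$ which occurs in Proposition~\ref{congruence} for a dense set of $y$. For such $y$, parametrize a branch of $C$ at the identity as
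\begin{equation}\label{leading}
\gamma(\varepsilon)=c(\varepsilon)(1+\varepsilon^iB+\cdots),
\end{equation}
where $c(\varepsilon)$ is a scalar and $B$ is not. Then $BF\in kF+y^qh$ for a form $h$ of degree $d-q$, and $h\neq0$ by \eqref{novf}. Every subspace of $V$ or $V^*$ preserved by $C$ is preserved by $B$.

By semicontinuity, the multiplication map $z:S_{d-q}\to(S/I)_d$ has a kernel for every $z\in V^{*[q]}$. Where the rank is maximal, these kernels form a vector bundle. Let $\sH\subset\bP(S_{d-q})$ be the closure of their union. Differentiating $zh\in I$ along a local section gives $z'h+zh'\in I$. Multiplying by $h$, we obtain
\begin{equation}\label{GN}
h^2\,\fm^{[q]}\subset I\qquad\text{for all }h\in\sH.
\end{equation}
This device goes back to Gordan and Noether (compare \cite{BFP}).

\subsection{Degree $q+2$}

\begin{prop}\label{qtwo}
The case $n=3$, $d=q+2$ does not occur.
\end{prop}
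\begin{proof}
If $t$ independent $q$-th powers annihilate a nonzero quadric $h$, then Corollary~\ref{bound} gives $t\le2+\delta$. Hence $\dim\sH\ge1$, and $\dim\sH\ge2$ if $q=3$. The squares $h^2$ lie in $E=(I:\fm^{[q]})_4$. By Lemma~\ref{duality} we have $\dim E/I_4\le1$, since $4(d-2)-4$ is the socle degree of $S/\fm^{[q]}$.

If $q\ge4$, then $I_4=0$ and $\sH$ is a point, a contradiction. If $q=3$, differentiate $h^2\in E$ at a smooth point of the cone over $\sH$. We see that $E$ contains three independent multiples of $h$, so $I_4$ contains two. This is impossible, because every basis of $I_4$ is a regular sequence.
\end{proof}

\subsection{Degree $q$}

\begin{prop}\label{qzero}
The case $d=q$ does not occur.
\end{prop}
\begin{proof}
The partials of $F$ satisfy Euler's linear relation, so they are not a regular sequence. They therefore have a common zero $o\neq0$, and finitely many such zeros in $\bP(V)$. The curve $C$ preserves $dF$, so it fixes $[o]$. Subtracting a scalar from $B$, we may assume $Bo=0$. By linearity, for every $l\in V^*$ there is a $B$ with $Bo=0$ and $BF\in l^q+kF$. If $l(o)=0$, evaluation at $o$ shows that $BF=l^q$. Thus
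$$\fn=\{B\in\End(V):\ Bo=0,\ BF\in(o^\perp)^{[q]}\}$$
has dimension $n$, and $B\mapsto BF$ is injective on it by \eqref{novf}.

Derivations kill $q$-th powers. So for $B,B'\in\fn$, the endomorphisms $[B,B']$ and $B^p$ kill both $F$ and $o$, and they vanish by \eqref{novf}. A vector killed by $\fn$ is a zero of every $l\in o^\perp$, so it lies in $ko$. Hence $V^*$ is a faithful cyclic module over the commutative local algebra generated by $\fn$. This algebra has dimension $n+1$, so it is $k\oplus\fn$, with maximal ideal $\fn$. Moreover $o^\perp=\fn V^*$.

Choose ideals $\fn_1\subset\fn_2\subset\fn$ of dimensions $1$ and $2$, and let $x$ span $\fn_1V^*$. The ideal $\fn_1$ kills $o^\perp$, so it is spanned by the vector field $x\partial_o$. Since $x\,\partial_oF$ is a $q$-th power, $x$ divides $\partial_oF$. Every $B\in\fn_2$ maps $o^\perp$ into $kx$, so it has the form $x'\partial_o+x\partial_u$. Thus $x$ divides $BF$, and $BF\in kx^q$. This contradicts the injectivity of $B\mapsto BF$ on $\fn_2$.
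\end{proof}

\subsection{Degree $q+1$}
Let $\bar F$ be the class of $F$ in the Gorenstein algebra $\bar S=S/\fm^{[q]}$, on which the $\partial_u$ still act. It is nonzero because $X$ is not Hermitian. Let $N_j$ be the annihilator of $I$ in $\bar S_j$. The socle degree of $\bar S$ is $(n+1)(d-2)$, so Lemma~\ref{duality} gives
$$\dim(I:\fm^{[q]})_j\le\dim N_j\qquad(j=1,2).$$
If $Q\in N_j$, then differentiating $Q\bar F=0$ gives $\partial_uQ\cdot\bar F=0$ for all $u$. In particular $N_1=0$, and therefore
\begin{equation}\label{noconstant}
(I:\fm^{[q]})_1=0.
\end{equation}

\begin{prop}\label{qone}
If $d=q+1$, then $q=3$ and $\bar F=x_1^2x_2^2$ in suitable coordinates.
\end{prop}
\begin{proof}
By \eqref{noconstant}, $\sH$ is not a point. So $\dim N_2\ge2$ by \eqref{GN}. Let $L$ be the space of linear forms annihilating $\bar F$. It contains the partials of every $Q\in N_2$. If $x_1,\dots,x_t$ is a basis of $L$, then $(x_1\cdots x_t)^{q-1}$ divides $\bar F$. Hence $t(q-1)\le q+1$.

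If $p$ is odd, then $N_2\subset\Sym^2L$, so $t\ge2$. This forces $q=3$ and $t=2$, as claimed.

If $p=2$, then $q\ge4$ and $t\le1$. The polar form of $Q\in N_2$ is alternating of rank at most one, so $Q$ is a square. Thus $x_1^2\bar F=x_2^2\bar F=0$ for independent $x_1,x_2$, and $(x_1x_2)^{q-2}$ divides $\bar F$. This forces $q=4$ and $\bar F=x_1^2x_2^2\,l$. All partials of $F$ are then squares. Expand the relation $m_0g\in I(G)$ in coordinates $w_i$ on $W$, as $\sum w_if_i=0$ with $f_i\in I(G)_{d-1}\oplus kg$. The $f_i$ are squares, so applying $\partial/\partial w_i$ gives $f_i=0$. But some $f_i$ involves $g$, a contradiction.
\end{proof}

\section{The Exceptional Quartics}\label{sec:quartics}

We are left with $p=3$ and
$$F(v)=b(v,v)+x_1^2x_2^2,\qquad b(v,w)=\sum a_{ij}v_i^3w_j.$$
We use the subspaces preserved by the curves $C$ to find the position of the subspace $(x_1=x_2=0)$ relative to $b$. Then we check that this position does give an exception.

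\subsection{An isotropic plane}\label{sec:radical}
Put $L=\langle x_1,x_2\rangle$ and $V_0=L^\perp$. For $u\in V_0$ we have $\partial_uF=\alpha(u)^3$, where $\alpha:V_0\to V^*$ is semilinear and injective. Explicitly, $\alpha(u)(v)^3=b(v,u)$. The space $V_1=\alpha(V_0)^\perp$ has dimension two.

\begin{prop}\label{radical}
The form $b$ is nondegenerate, $V_1\subset V_0$, and the left and right orthogonals of $V_1$ are both equal to $V_0$.
\end{prop}
\begin{proof}
{\bf Step 1} (The shape of the congruence). Suppose that $\sum m_i\partial_iF\in\fm^{[3]}$, with $m_i$ linear. Then $m_1x_1x_2^2+m_2x_1^2x_2\in\fm^{[3]}$, so $m_1,m_2\in L$. It follows that
\begin{equation}\label{shape}
\sum m_i\partial_iF\ \in\ \alpha(V_0)^{[3]}\otimes V^*+V^{*[3]}\otimes L.
\end{equation}
The same argument applies after restriction to $W$.

For $\gamma\in C$ write $F\circ\gamma=F+y^3\Delta$. By Lemma~\ref{arcs}, $l^3\Delta|_W$ lies in $T=I(G)_4+gW^*$ for all $l$. Taking $l\notin\alpha(V_0)|_W$ and using \eqref{shape} on $W$, we get $\Delta\in L+ky$. Also $\gamma$ preserves $\bar F$, and hence $L$ and $V_0$. Differentiating along $u\in V_0$ gives
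\begin{equation}\label{alpha}
(\alpha(\gamma u)\circ\gamma)^3=\alpha(u)^3+\Delta(u)\,y^3.
\end{equation}

{\bf Step 2} (Moving $y$). For general $y$, the endomorphisms $B$ with $BF\in y^3V^*$ form a line. Indeed, they exist by Section~\ref{sec:frob}. By Lemma~\ref{polar} they inject into $\ker d\Phi$, which is a line by \eqref{ann}. Let $B_y$ span this line, and write $B_yF=y^3h_y$. By \eqref{shape} we have $h_y\in L$, and by \eqref{noconstant} the $h_y$ span $L$. For $u\in V_0$,
\begin{equation}\label{shift}
(B_y+h_y\partial_u)F=(y+\alpha(u))^3h_y.
\end{equation}
So for general $y$ and $u$ we may take $B_{y+\alpha(u)}=B_y+h_y\partial_u$. For a dense set of $y$, the field $B_y$ agrees with the $B$ of \eqref{leading}, up to rescaling and adding a scalar. The closed conditions that we derive from $C$ below therefore hold for $B_y$ with $y$ general.

{\bf Step 3} ($V_0\cap V_1\neq0$). Let $w$ span $V_1\cap W$. By \eqref{alpha} we have $\gamma w\in V_1$ for all $\gamma\in C$, so $B_yw\in V_1$. Replacing $y$ by $y+\alpha(u)$ does not change $w$. Hence \eqref{shift} gives $h_y(w)\,u\in V_1$ for general $u\in V_0$.

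Suppose that $V=V_0\oplus V_1$. Then $h_y(w)=0$. So $h_y$ is proportional to the component $l\in L$ of $y$ in $V^*=\alpha(V_0)\oplus L$, and we get $l^4\in I$. These fourth powers span $L^{[3]}\otimes L$. As $\alpha(V_0)^{[3]}\subset I$, we obtain $L\,\fm^{[3]}\subset I$, contrary to \eqref{noconstant}.

{\bf Step 4} (Conclusion). By Step 3 the restriction of $b$ to $V_0$ is degenerate. For general $y$ and $c\neq0$, adding $cy^4$ to $F|_{V_0}$ would raise its rank. But $\gamma$ preserves $V_0$, and hence this rank. Therefore $\Delta\in L$, and \eqref{alpha} becomes $\alpha(\gamma u)\circ\gamma=\alpha(u)$.

So $C$ preserves $\alpha(V_0)$, $V_1$ and $\alpha(V_0\cap V_1)$. The $B_y$ preserve them too, and by \eqref{shift} so do all $h\partial_u$ with $h\in L$ and $u\in V_0$. A subspace of $V^*$ stable under all these operators either lies in $L$ or contains $L$. Since $\dim\alpha(V_0)\ge2$, we get $L\subset\alpha(V_0)$, that is, $V_1\subset V_0$. The same alternative then gives $\alpha(V_1)=L$.

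Thus $b(v,V_1)=0$ exactly for $v\in V_0$, while $b(V_1,V_0)=0$ by the definition of $V_1$. If $b(v,\cdot)=0$, then $v\in V_0$ and $dF$ vanishes at $v$, so $v=0$. Hence $b$ is nondegenerate, and the other orthogonal of $V_1$ is $V_0$ for dimension reasons.
\end{proof}

\subsection{Computation for the exceptional families}
Let $(q,c)$ be $(3,2)$ or $(2,3)$, so that $c(q-1)=q+1$. In characteristic $q$, and for $n\ge2c-1$, put
$$F_\lambda=\sum_{i=1}^c(x_i^qz_i+x_iz_i^q)+\lambda(x_1\cdots x_c)^{q-1}+\sum_{j=1}^{n+1-2c}u_j^{q+1}.$$
The partials in $z$, then those in $x$ and $u$, show that $F_\lambda$ is smooth. It is Hermitian only for $\lambda=0$.

\begin{lemma}\label{normalform}
Let $b(v,w)=\sum a_{ij}v_i^qw_j$ be nondegenerate. Suppose that $V_0=(x_1=\dots=x_c=0)$ is both the left and the right orthogonal of a subspace $V_1\subset V_0$. Then $b(v,v)+\mu(x_1\cdots x_c)^{q-1}$ is linearly equivalent to some $F_\lambda$.
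\end{lemma}
\begin{proof}
By Lang's theorem we may assume $b=\sum v_i^qw_i$. The equality of the two orthogonals then says that $V_1$ is defined over $\bF_{q^2}$. Over this field $b$ is a Hermitian form, and $V_1$ is totally isotropic. A Witt decomposition gives coordinates in which $b(v,v)=F_0$ and $V_0$ is again $(x=0)$.

The monomial $(x_1\cdots x_c)^{q-1}$ spans the socle of $k[x]/(x_1^q,\dots,x_c^q)$. So a linear change of the $x_i$ only rescales it and adds terms $x_i^qx_j$. The substitution $z\mapsto z+Mx$ adds the terms $x_i^qx_j$ with coefficient matrix $M+{}^tM^{(q)}$, where $M^{(q)}=(M_{ij}^q)$. This additive function of $M$ is \'etale, and hence surjective. So the extra terms can be removed.
\end{proof}

\begin{prop}\label{examples}
For the hypersurface $(F_\lambda=0)$, the image of $\phi$ has dimension at most $n+1-c$.
\end{prop}
\begin{proof}
Let $\mathcal S$ be the set of forms equivalent to some $F_\lambda$. It is irreducible, of dimension at most $(n+1)^2+1$. Fix $W=(y=0)$, and let $F\in\mathcal S$ be general, with its space $L=\langle x_1,\dots,x_c\rangle$. For general $\Delta\in L$, adding $y^q\Delta$ to $F$ preserves the hypotheses of Lemma~\ref{normalform}. So $\mathcal S$ contains the forms $(F+y^q\Delta)\circ\sigma$, where $\sigma$ runs over the $(n+1)$-dimensional group fixing $W$ pointwise.

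These forms have the same restriction to $W$. They are pairwise distinct, since by Lemma~\ref{polar} the coefficient of $y$ determines $\sigma$. Hence the restrictions of $\mathcal S$ to $W$ form a set of dimension at most
$$(n+1)^2+1-(n+1)-c=n^2+(n+1-c).$$
Dividing by $\GL(W)$ gives the claim.
\end{proof}

\begin{corollary}
The Main Theorem holds.
\end{corollary}
\begin{proof}
For $n=2$ this is Proposition~\ref{planecurves}. Let $n\ge3$, and let $X$ be a non-Hermitian hypersurface whose sections do not vary maximally. By Propositions~\ref{congruence}, \ref{qtwo}, \ref{qzero} and \ref{qone}, we have $p=3$ and $\bar F=x_1^2x_2^2$. By Proposition~\ref{radical} and Lemma~\ref{normalform}, $X$ is one of the quartics in (2).

Conversely, for these quartics the image of $\phi$ has dimension at most $n-1$ by Proposition~\ref{examples}. By Lemma~\ref{polar} and \eqref{ann}, the kernel of $d\Phi$ at a general point has dimension at most one. So the image has dimension exactly $n-1$.
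\end{proof}

\end{document}
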